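\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\restr}{\upharpoonright}
\newcommand{\m}{\mathbf{m}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ml}{Martin-L\"{o}f }
\title{Higher randomness is closed upward in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
A binary stream whose initial segments are at least as complex as those of a random stream is itself random. Miller and Nies asked in 2006 whether this remains true for weak $n$-randomness, Schnorr $n$-randomness and computable $n$-randomness, where $n\geq 2$. We show that it does, in every case. The hardest case is computable 2-randomness, which we derive from a rigidity theorem: if $X$ is Schnorr 2-random and $K(X\restr_n)\leq K(Y\restr_n)+O(1)$, then $X$ is $K$-trivial relative to $Y$. So a purely numerical comparison between two sufficiently random streams forces one of them to be a code for the other. The proof uses layered requests with non-unique codes, resembling those that Barmpalias and Lewis-Pye devised for the compression of streams.

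\section{Introduction}
The prefix-free complexity $K(\sigma)$ of a binary string $\sigma$ is the length of its shortest self-delimiting description. By the Levin--Schnorr theorem, a stream (an infinite binary sequence) is \ml random exactly when its prefixes cannot be compressed by more than a constant number of bits. This suggests a way to say that one stream is more random than another.

\begin{defi}[$K$-reducibility \cite{DHL}]
We write $X\leq_K Y$ if $K(X\restr_n)\leq K(Y\restr_n)+O(1)$, where $X\restr_n$ is the prefix of $X$ of length $n$. The associated equivalence classes are the {\em $K$-degrees}.
\end{defi}

It is immediate that
\begin{equation}\label{eq:basic}
\textrm{if $X$ is \ml random and $X\leq_K Y$, then $Y$ is \ml random.}
\end{equation}
If $\leq_K$ really compares randomness, then \eqref{eq:basic} should persist for stronger notions of randomness. These are defined by tests and betting strategies, with no reference to $K$.

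\begin{defi}[Higher randomness]
Let $n\geq 2$. A stream is {\em weakly $n$-random} if it lies in no null $\Pi^0_n$ class. It is {\em $n$-random}, {\em Schnorr $n$-random} or {\em computably $n$-random} if it is, respectively, \ml random, Schnorr random or computably random relative to $\emptyset^{(n-1)}$.
\end{defi}

Miller and Yu \cite{MY08} extended \eqref{eq:basic} to $n$-randomness. Miller and Nies \cite[Question 9.2]{MN} asked whether it extends to the other three notions. Our first result answers their question in full.

\begin{thm}\label{th:main}
For every $n\geq 2$, each of weak $n$-randomness, Schnorr $n$-randomness and computable $n$-randomness is closed upward under $\leq_K$.
\end{thm}

For the first two notions it is enough to carry tests from $Y$ over to $X$, and this has a short proof. Carrying over a betting strategy requires knowing which bits of $X$ correspond to which bits of $Y$, and the definition of $\leq_K$ provides no such correspondence. Our second result says that one exists nonetheless. Recall that $X$ is {\em $K$-trivial relative to $Y$} if $K^Y(X\restr_n)\leq K^Y(n)+O(1)$, that is, if with oracle $Y$ the prefixes of $X$ are no harder to describe than their lengths.

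\begin{thm}\label{th:rigid}
If $X$ is Schnorr 2-random and $X\leq_K Y$, then $X$ is $K$-trivial relative to $Y$.
\end{thm}

\begin{coro}\label{co:cones}
Every stream has only countably many Schnorr 2-random streams $K$-below it. If $X$ is Schnorr 2-random and $X\leq_K Y$, then the same streams are \ml random relative to $X$ and relative to $Y$.
\end{coro}

{\bf Our contribution and the state of the art.}
The question of Miller and Nies is recorded as open in the recent account by Wang \cite{Wang}, who attributes the case of weak 2-randomness to Miller and Yu. To our recollection, the single case of Schnorr 2-randomness can be found in work of Yu \cite{Yu}, and we claim no priority for it. Theorem \ref{th:main} covers all three notions at all levels. Theorem \ref{th:rigid} runs in the direction opposite to the earlier structural results, which show that $Y$ is weak relative to $X$. We show that $X$ is weak relative to $Y$.

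\begin{rem}[The first level]
The restriction to $n\geq 2$ is necessary. There are computably random streams with initial segment complexity $O(\log n)$ \cite{Merkle}. Such a stream is $K$-below the result of inserting a 0 after each bit of a \ml random stream, and the latter fails even the weakest randomness tests.
\end{rem}

{\bf Organization.}
In \S\ref{se:kdeg} we review what is known about the $K$-degrees of random streams. In \S\ref{se:codes} and \S\ref{se:new} we describe a parallel with stream compression, and what is new in our method. The technical work is in \S\ref{se:tool}, where we construct and verify a layered family of requests. In \S\ref{se:proofs} we use it to prove the results stated above, and \S\ref{se:end} contains some open problems.

\subsection{Initial segment complexity as a measure of randomness}\label{se:kdeg}
Miller and Yu \cite{MY08} observed that a length can name a string, so that a drop of complexity at that length carries information about a prefix. We use this device throughout. With it they proved that, for \ml random $X$,
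\begin{equation}\label{eq:vl}
\textrm{if $X\leq_K Y$, then every stream that is random relative to $X$ is random relative to $Y$.}
\end{equation}
In \cite{MY11} they constructed strictly comparable random $K$-degrees. Miller \cite{Miller} showed that a 2-random stream has only countably many streams $K$-above it. Recently Liu \cite{Liu} showed that no $K$-degree is maximal, so strict inequalities occur even among very random streams. Corollary \ref{co:cones} gives the converse of \eqref{eq:vl} for Schnorr 2-random $X$, and a counterpart of Miller's theorem for lower cones.

\subsection{Layered requests and codes that are not unique}\label{se:codes}
Barmpalias and Lewis-Pye \cite{BLP} code any stream into a random stream with oracle-use close to its initial segment complexity. Their method has three features that have analogues here.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item Requests come in layers, and those in one layer are placed according to how the earlier layers have been satisfied.
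\item A request is satisfied by a growing set of codes, and no attempt is made to single one out.
\item New requests are issued as codes become invalid, and their weight is charged to the measure of what was invalidated.
\end{enumerate}
Our construction runs in the reverse direction. In \cite{BLP} the codes are chosen by the construction, and an inequality between lengths is the conclusion. Here the inequality is the hypothesis. We only place requests, the universal machine supplies the sets of strings that satisfy them, and a coding of $X$ by $Y$ is the conclusion. For this reason we do not apply the layered Kraft-Chaitin theorem of \cite{BLP} itself, and build the layers directly.

\subsection{The obstacle, and what is new in our method}\label{se:new}
The following is motivation only. If we compress some strings, one of which is a prefix of $Y$, then the universal machine has to compress the prefix of $X$ of the same length. One compressed prefix of $X$ may, however, serve for a huge number of possible prefixes of $Y$ at once. The machine can then keep many candidates for $X\restr_n$ paired with a single $Y$, and replace them repeatedly, at almost no cost.

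Our three layers prevent this. The first layer reveals which prefixes are currently paired. The second is adaptive, and reduces the number of partners that a string has at any one time. This is not enough, since a partner that appears later can be arranged to suit the requests already made. The third layer is fixed in advance, and is designed so that no such arrangement saves more than a constant factor. It rests on a colouring of the binary tree in the spirit of Schulman's tree codes \cite{Schulman}. We can then bound the weight of all the candidates that ever appear, which is what $K$-triviality requires.

\section{Layered requests and their answers}\label{se:tool}
Let $\m(\sigma)=2^{-K(\sigma)}$, and let $K_t,\m_t$ be the usual monotone approximations at stage $t$. We write $2^m$ for the set of strings of length $m$, and $[P]$ for the set of streams with a prefix in $P$. The uniform measure is $\mu$, and $\mu(P)$ means $\mu([P])$. We use the following standard facts, for which see \cite{DH,NiesBook}.
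\begin{enumerate}[\hspace{0.5cm}(F1)]
\item If $f\geq 0$ is left-c.e.\ and $\sum_\sigma f(\sigma)<\infty$, then $f=O(\m)$. This holds relative to any oracle.
\item A non-negative lower semicomputable function with finite integral is finite on every \ml random stream.
\item If $(E_i)$ are uniformly $Z$-c.e.\ open sets whose measures are uniformly $Z$-computable and $O(2^{-i})$, then a stream that is Schnorr random relative to $Z$ lies in only finitely many of them.
\item Relative to any oracle, computable randomness implies Schnorr randomness. Schnorr 2-randomness implies \ml randomness.
\end{enumerate}

\subsection{Plain requests}\label{se:plain}
A {\em request} of weight $w$ on a string $\tau$ is an increase by $w$ in the value $f(\tau)$ of a left-c.e.\ function that we construct. If the total weight of our requests is finite, then by (F1), for each pair $X\leq_K Y$ there is a constant $c$ such that
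\begin{equation}\label{eq:answer}
\m(X\restr_l)\geq 2^{-c} f(Y\restr_l)\quad\textrm{for all $l$.}
\end{equation}
So each request on a prefix of $Y$ is answered by the corresponding prefix of $X$. Other strings may answer it as well, and we have to work with all of them.

Fix an effective list $(P_i)$ of the c.e.\ prefix-free sets of strings.

\begin{lem}\label{le:plain}
If $X\leq_K Y$, there are a constant $C$ and uniformly c.e.\ open sets $V_{i,j,r}$ such that:
\begin{enumerate}[\hspace{0.5cm}\rm (a)]
\item if $\mu(P_i)\leq 2^{-j}$, $Y\in[P_i]$ and $r\geq K(i,j)$, then $X\in V_{i,j,r}$;
\item if $r=K(i,j)$, then $\mu(V_{i,j,r})\leq C2^{-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P_{i,j}$ be the result of enumerating $P_i$ for as long as its measure stays at most $2^{-j}$. Fix a computable injection $(i,j,\rho)\mapsto\langle i,j,\rho\rangle\geq|\rho|$ into the natural numbers. For $\rho\in P_{i,j}$ and each extension $\tau$ of $\rho$ of length $\langle i,j,\rho\rangle$, let $f(\tau)=2^{j-|\tau|}\m(i,j)$. The total weight is at most $\sum_{i,j}\m(i,j)<\infty$, so \eqref{eq:answer} holds for some $c$.

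Let $V_{i,j,r}$ be generated by the strings $\sigma$ whose length is $\langle i,j,\rho\rangle$ for some $\rho\in P_{i,j}$, and which satisfy $K(\sigma)\leq|\sigma|+r-j+c$. Then (a) follows from \eqref{eq:answer}. Let $g(i,j)$ be the sum of $\m(\sigma)$ over the strings whose length has the form $\langle i,j,\rho\rangle$. Then $\mu(V_{i,j,r})\leq 2^{r-j+c}g(i,j)$. Since $g$ is left-c.e.\ with sum at most 1, we have $g(i,j)=O(\m(i,j))$ by (F1), and (b) follows.
\end{proof}

Take $P_i=\{\rho\}$, $j=|\rho|$ and $r=K(i,j)$. Only one length is then involved, so $V_{i,j,r}$ is a clopen set $W_\rho$ that $\emptyset'$ can compute from $\rho$. For an open set $U$ presented by a prefix-free set $P$, let $W(U)=\bigcup_{\rho\in P}W_\rho$. Then
\begin{equation}\label{eq:transfer}
\mu(W(U))\leq C\mu(U),\quad\textrm{and}\quad Y\in U\textrm{ implies }X\in W(U).
\end{equation}

\subsection{Three combinatorial lemmas}
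Given $F\subseteq\{0,\dots,N-1\}$, say that $m<N$ is {\em close to $F$} if some interval $\{m',\dots,m\}$ with $m'\geq0$ has more than one eighth of its elements in $F$.

\begin{lem}[Maximal inequality]\label{le:max}
At most $8|F|$ numbers are close to $F$.
\end{lem}
\begin{proof}
Take the largest such number with a witnessing interval, and repeat to the left of that interval. The chosen intervals are disjoint, they cover all numbers close to $F$, and their total length is at most $8|F|$.
\end{proof}

\begin{lem}[Sampling]\label{le:sample}
Let $0<\eta\leq T$ and $\delta=\eta/T$. Let $x(\alpha,\tau)\geq0$, where $\alpha$ ranges over a finite set and $\tau$ over a finite set $H$. Suppose that $\sum_\tau x(\alpha,\tau)\leq T$ for each $\alpha$, and $\sum_\alpha\min(\eta,x(\alpha,\tau))\geq p\eta$ for each $\tau$. Then there is $U\subseteq H$ with
\begin{equation}\label{eq:sample}
\sum_\alpha\min\Big(\eta,\sum_{\tau\in U}x(\alpha,\tau)\Big)\geq\frac{p\eta}{4}\big(|U|+\delta|H|\big).
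\end{equation}
\end{lem}
\begin{proof}
Put each $\tau\in H$ in $U$ independently with probability $\delta$. For $y_1,y_2,\dots\in[0,\eta]$ we have
\[
\min\Big(\eta,\sum_i y_i\Big)\geq\eta\Big(1-\prod_i(1-y_i/\eta)\Big)\geq\sum_i y_i-\sum_{i<j}y_iy_j/\eta.
\]
So with $v_\alpha=\sum_{\tau\in H}\min(\eta,x(\alpha,\tau))\leq T$, the term for $\alpha$ in \eqref{eq:sample} has expectation at least $\delta v_\alpha-\delta^2v_\alpha^2/(2\eta)\geq\delta v_\alpha/2$. The left side therefore has expectation at least $p\eta\delta|H|/2$, which is the expectation of the right side.
\end{proof}

\begin{lem}[Colouring]\label{le:colour}
For an integer $S\geq1$ let $q(S)=200S^2\cdot4^{20(S+2)}$. For every $N\geq1$, the strings of length less than $N$ can be coloured with $q(S)$ colours as follows. In each prefix-closed set of at most $SN$ such strings, there are at most $N/10$ lengths at which two strings of the set have the same colour.
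\end{lem}
\begin{proof}
Colour independently and uniformly at random. There are at most $4^{SN+1}$ prefix-closed sets of the given size. In each of them, at most $N/20$ lengths carry more than $20S$ strings. Each other length has a repeated colour with probability at most $200S^2/q(S)$, and these events are independent. The probability that more than $N/20$ of them occur is at most $2^N4^{-(S+2)N}$. Summing over the sets gives at most $4\cdot8^{-N}<1$.
\end{proof}

\subsection{The layered requests}\label{se:constr}
We now define a new function $f$, which does not depend on $X$ or $Y$. Enumerate the halting computations of the universal prefix-free oracle machine that output a number. Let the $e$th computation read exactly the oracle string $\rho_e$, have output $n_e$, and have a program of length $-\log_2 w_e$. Along any oracle the weights $w_e$ sum to at most 1, so
\begin{equation}\label{eq:descr}
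\sum_e w_e2^{-|\rho_e|}\leq1.
\end{equation}
Each $e$ has its own {\em run} of the construction. We usually suppress $e$ in the notation.

{\bf Parameters of run $e$.} Let
\[
p=4^{e+1},\qquad k=2^{e+n_e},\qquad h=80kp,\qquad D_0=0,
\]
and for $i=1,\dots,h+1$ let
\[
\theta_i=2^{-D_{i-1}-7},\qquad d_i=2^{e+i+1}p/\theta_i,\qquad D_i=D_{i-1}+q(1+2k^2pd_i).
\]
We refer to $i=1,\dots,h$ as {\em scales}. Put $D=D_h$, and
\[
\theta=\theta_{h+1}/2,\qquad\epsilon=2^{-e}\theta,\qquad\eta=\epsilon/p,\qquad T=4^e/\epsilon,\qquad\delta=\eta/T,\qquad J=1/(\eta\delta\epsilon).
\]
Let $m_0$ exceed $|\rho_e|$, $n_e$ and all lengths reserved by earlier runs. Choose $N$ with
\begin{equation}\label{eq:N}
N\geq 3(m_0+J)/\theta\qquad\textrm{and}\qquad N\geq200kD4^D,
\end{equation}
and let $\ell=N+D$. Give each $\rho\in2^N$ its own length $l_\rho>\ell$. The run reserves the lengths $l_\rho$ and all lengths in $[m_0,\ell]$.

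\begin{defi}[First layer]
For each $\rho\in2^N$, place a request of weight $2^{-e-l_\rho}$ on each extension of $\rho$ of length $l_\rho$.
\end{defi}

The {\em offer} of a string $\alpha$ at stage $t$ is $a_t(\alpha)=2^{|\alpha|+2e}\m_t(\alpha)$. Its final value $a(\alpha)$ satisfies
\begin{equation}\label{eq:budget}
\sum_\alpha2^{-|\alpha|}a(\alpha)\leq4^e.
\end{equation}
We consider pairs $(A,\rho)$ of a stream $A$ and a string $\rho\in2^N$, and measure sets of pairs by the product $\lambda$ of $\mu$ with the counting measure. A pair is {\em admitted} at stage $t$ if $a_t(A\restr_{l_\rho})\geq1$.

The second layer will {\em use} some of the lengths $m\in[m_0,N)$, and attach a set $U_m\subseteq2^m$ to each of them. A pair $(A,\rho)$ is {\em alive} at stage $t$ if:
\begin{itemize}
\item it is admitted, and $A$ belongs to at most $T$ admitted pairs;
\item $a_t(A\restr_m)\geq\eta$ for each $m$ that has been used and has $\rho\restr_m\in U_m$.
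\end{itemize}
For $m\in[m_0,N)$ and $\alpha,\tau\in2^m$ let
\[
x_m(\alpha,\tau)=2^m\lambda\{(A,\rho)\textrm{ alive}:\alpha\prec A,\ \tau\preceq\rho\},\qquad
H_m=\Big\{\tau:\sum_\alpha\min(\eta,x_m(\alpha,\tau))>p\eta\Big\}.
\]
These depend on the stage, and can be computed at each stage. Note that $\sum_\tau x_m(\alpha,\tau)\leq T$. One should think of $H_m$ as the strings that currently have too many partners.

\begin{defi}[Second layer]
At each stage, check whether some unused $m\in[m_0,N)$ has $\mu(H_m)>\epsilon$. If so, declare the least such $m$ used. Find $U_m\subseteq H_m$ satisfying \eqref{eq:sample} for the current $x_m$ and $H_m$, and place a request of weight $\eta2^{-e-m}$ on each string in $U_m$.
\end{defi}

For each scale $i$, find by search a colouring as in Lemma \ref{le:colour} with $S=1+2k^2pd_i$. Name its colours by the integers in $(D_{i-1},D_i]$, and let $j_i(\tau)$ be the colour of $\tau$. Different scales thus have disjoint sets of colours.

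\begin{defi}[Third layer]
For each scale $i$ and each $\tau\succeq\rho_e$ with $m_0\leq|\tau|<N$, place a request of weight $w_e2^{-|\tau|}/(Nh)$ on the string $\tau0^{j_i(\tau)}$. We call this string the {\em $i$-mark} of $\tau$.
\end{defi}

\subsection{Verification of the first two layers}
\begin{lem}\label{le:weight}
Each run uses at most $J$ lengths in its second layer, and the total weight of all requests is finite.
\end{lem}
\begin{proof}
Suppose that $m$ is used. With the values of $x_m$ at that stage, let
\[
g_m=2^{-m}\sum_{\alpha\in2^m}\min\Big(\eta,\sum_{\tau\in U_m}x_m(\alpha,\tau)\Big)\geq\frac{p\eta}{4}\big(\mu(U_m)+\delta\epsilon\big).
\]
We charge the contribution of each $\alpha$ to $g_m$ as follows. If $a(\alpha)\geq\eta$, it is at most $2^{-m}a(\alpha)$. Otherwise it is at most the $\lambda$-measure of the set of pairs $(A,\rho)$ that are alive at that stage and have $\alpha\prec A$ and $\rho\restr_m\in U_m$. These pairs are never alive again, so the sets that arise for different $(m,\alpha)$ are disjoint.

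All these pairs are admitted. The admitted pairs have measure at most the sum of $2^{-|\alpha|}a(\alpha)$ over the strings $\alpha$ whose length is some $l_\rho$. No $l_\rho$ is less than $N$, so \eqref{eq:budget} gives $\sum_m g_m\leq4^e=p/4$. Hence
\[
\sum_{m\textrm{ used}}\eta\big(\mu(U_m)+\delta\epsilon\big)\leq1.
\]
So at most $J$ lengths are used, and the second layer of run $e$ has weight at most $2^{-e}$. The first layer has weight $2^{-e}$, and the third at most $w_e2^{-|\rho_e|}$. Now apply \eqref{eq:descr}.
\end{proof}

For the rest of this section fix $X\leq_K Y$, and a constant $c$ for which \eqref{eq:answer} holds. The next definition records the structure that the first two layers impose on $X$ and $Y$.

\begin{defi}[Systems]
A {\em system of size $s$} for run $e$ gives each pair $(\alpha,\tau)$ of strings with $|\alpha|=|\tau|<N$ a rank $\rk(\alpha,\tau)\in\{1,\dots,h+1,\infty\}$, in such a way that:
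\begin{itemize}
\item for each $\tau$, at most $sp$ strings $\alpha$ have $\rk(\alpha,\tau)<\infty$;
\item for each $\alpha$ and $i\leq h+1$, at most $sd_i$ strings $\tau$ have $\rk(\alpha,\tau)\leq i$.
\end{itemize}
A pair $(A,B)$ of strings of length $\ell$ {\em follows} the system if, for each $i\leq h+1$, there are at most $\theta_iN$ numbers $m<N$ with $\rk(A\restr_m,B\restr_m)>i$.
\end{defi}

The pointwise minimum of at most $s$ systems of size 1 is a system of size $s$. It is followed by every pair that follows one of them.

\begin{lem}\label{le:narrow}
Suppose that $X$ and $Y$ are Schnorr 2-random. There is a $\emptyset'$-computable sequence of systems $\rk_e$ of size 1 such that $(X\restr_\ell,Y\restr_\ell)$ follows $\rk_e$ for almost all $e$.
\end{lem}
\begin{proof}
A run acts finitely often and depends on the offers of finitely many strings. So it reaches a final state, which $\emptyset'$ can compute, and we work with that state. Call $m<N$ {\em free} if $m\geq m_0$ and $m$ is never used. For free $m$ we have $\mu(H_m)\leq\epsilon$. By Lemma \ref{le:weight} and \eqref{eq:N}, at most $\theta N/3$ numbers $m<N$ are not free.

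For free $m$, let $G_m$ consist of the pairs $(\alpha,\tau)$ with $\tau\notin H_m$ and $x_m(\alpha,\tau)\geq\eta$. For other $m$ let $G_m=\emptyset$. By the definition of $H_m$, each $\tau$ is in at most $p$ pairs of $G_m$. Let $\deg(\alpha)$ be the number of pairs of $G_{|\alpha|}$ with first coordinate $\alpha$. For $(\alpha,\tau)\in G_m$, let $\rk_e(\alpha,\tau)$ be the least $i\leq h+1$ with $\deg(\alpha)\leq d_i$, if there is one. All other ranks are $\infty$. This is a system of size 1.

Say that an alive pair $(A,\rho)$ is {\em thin} at a free $m$ if $\rho\restr_m\notin H_m$ and $x_m(A\restr_m,\rho\restr_m)<\eta$. By the definition of $H_m$, the pairs that are thin at $m$ have measure at most $p\eta=\epsilon$. Markov's inequality now bounds the measures of the following sets of streams.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item The $A$ that are in more than $T$ admitted pairs: at most $4^e/T=\epsilon$, by \eqref{eq:budget}.
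\item The $A$ in some alive pair that is thin at more than $\theta N/3$ free lengths: at most $3\epsilon/\theta=3\cdot2^{-e}$.
\item The $B$ with $B\restr_m\in H_m$ for more than $\theta N/3$ free $m$: at most $3\cdot2^{-e}$.
\item For each $i$, the $A$ with $\deg(A\restr_m)>d_i$ for more than $\theta_iN/2$ numbers $m<N$: at most $2p/(d_i\theta_i)=2^{-e-i}$. Here we use that the average of $\deg$ on $2^m$ is at most $p$.
\end{enumerate}
These sets are clopen and uniformly $\emptyset'$-computable, and their union has measure $O(2^{-e})$. By (F3), for almost all $e$ it contains neither $X$ nor $Y$.

Take such an $e$ with $e\geq c$. By \eqref{eq:answer}, the pair $(X,Y\restr_N)$ is admitted, and $a(X\restr_m)\geq\eta$ whenever $m$ is used and $Y\restr_m\in U_m$. By (i) this pair is alive. By (ii) and (iii), $(X\restr_m,Y\restr_m)\in G_m$ for all but at most $\theta N$ numbers $m<N$. Since $\theta\leq\theta_i/2$, the lemma now follows from (iv).
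\end{proof}

\subsection{Verification of the third layer}
A pair $(A,B)$ of strings of length $\ell$ is {\em paid} if $\rho_e\preceq B$ and, whenever an $i$-mark $\tau0^j$ of a string $\tau$ is a prefix of $B$,
\[
\m(A\restr_{|\tau|+j})\geq2^{-c}w_e2^{-|\tau|}/(Nh).
\]
This is a c.e.\ condition. By \eqref{eq:answer}, the pair $(X\restr_\ell,Y\restr_\ell)$ is paid whenever $\rho_e\prec Y$.

The next lemma says that a string $\sigma$ can only be paired with a large set of strings $B$ if its extensions carry a proportionate share of $\m$. The constant does not depend on the run.

\begin{lem}\label{le:price}
Let $\rk$ be a system of size $k$, let $|\sigma|=n_e$ and let $Q\subseteq2^\ell$. Suppose that each $B\in Q$ has some $A_B\succeq\sigma$ such that $(A_B,B)$ is paid and follows $\rk$. Then
\[
w_e\big(\mu(Q)-1/k\big)\leq2^{c+2}\sum\{\m(\beta):\sigma\preceq\beta,\ m_0<|\beta|\leq\ell\}.
\]
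\end{lem}
\begin{proof}
Let $i$ be a scale. We need three notions for strings of length $m<N$.
\begin{itemize}
\item The pair $(\alpha,\tau)$ is {\em $i$-rooted} if, in every interval of lengths ending at $m$, at least three quarters of the $m'$ have $\rk(\alpha\restr_{m'},\tau\restr_{m'})\leq i$.
\item The string $\tau$ {\em $i$-collides} if there are $\alpha$ and $\tau'\neq\tau$ such that $(\alpha,\tau)$ and $(\alpha,\tau')$ are $i$-rooted and $j_i(\tau')=j_i(\tau)$.
\item Let $F_i(\tau)$ be the set of $m'\leq m$ for which $\rk(\alpha,\tau\restr_{m'})=i+1$ for some $\alpha$. The string $\tau$ is {\em $i$-clear} if $m\geq m_0$, $m$ is not close to $F_i(\tau)$, and $\tau$ does not $i$-collide.
\end{itemize}
Let $\chi_{m,i}(B)$ be 1 if $B\restr_m$ is $i$-clear, and 0 otherwise. Sums over $m,i$ below range over $m<N$ and all scales.

{\em Step 1: most prefixes are clear.} We show that every $B\in2^\ell$ satisfies
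\begin{equation}\label{eq:clear}
\sum_{m,i}\chi_{m,i}(B)\geq0.7Nh.
\end{equation}
By \eqref{eq:N}, at most $Nh/10$ pairs $(m,i)$ have $m<m_0$. Each prefix of $B$ is in at most $kp$ pairs of finite rank, so $\sum_i|F_i(B\restr_{N-1})|\leq kpN$. By Lemma \ref{le:max}, at most $8kpN=Nh/10$ pairs $(m,i)$ have $m$ close to $F_i(B\restr_m)$.

It remains to count collisions at a fixed scale $i$. Let $R$ be the set of strings $\tau$ for which some $\alpha$ has both $\rk(\alpha,\tau)\leq i$ and $\rk(\alpha,B\restr_{|\tau|})\leq i$. Then $|R|\leq kp\cdot kd_i\cdot N$. For each $m$ at which $B\restr_m$ $i$-collides, choose a witness $\tau'$. Two $i$-rooted pairs are involved, so at least half of the prefixes of $\tau'$ in any interval of lengths ending at $m$ belong to $R$.

Start with the $N$ prefixes of $B$ of length less than $N$, and add the witnesses one at a time, each with all its prefixes. The strings added for a witness are its prefixes in an interval of lengths ending at its own length, so at least half of them are in $R$. We obtain a prefix-closed set of at most $N+2|R|\leq(1+2k^2pd_i)N$ strings. It has a repeated colour at each length where $B$ $i$-collides. By the choice of the colouring there are at most $N/10$ such lengths, and \eqref{eq:clear} follows.

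{\em Step 2: most strings pass through many marks.} With $j=j_i(B\restr_m)$, let $\xi_{m,i}(B)=2^j$ if $(B\restr_m)0^j\preceq B$, and let $\xi_{m,i}(B)=0$ otherwise. For uniformly random $B\in2^\ell$, put $\zeta_m=\sum_i\chi_{m,i}(\xi_{m,i}-1)$. This variable has mean 0 given $B\restr_m$, is determined by $B\restr_{m+D}$, and has absolute value at most $h2^D$. So $\zeta_m$ and $\zeta_{m'}$ are uncorrelated when $|m-m'|\geq D$, and $\sum_m\zeta_m$ has variance at most $2DNh^24^D$. By Chebyshev's inequality, \eqref{eq:N} and \eqref{eq:clear},
\begin{equation}\label{eq:hits}
\sum_{m,i}\chi_{m,i}(B)\,\xi_{m,i}(B)\geq0.6Nh
\end{equation}
for all $B$ outside a set of measure at most $1/k$.

{\em Step 3: few of these marks are reached by pairs that are not rooted.} For $B\in Q$, let $\psi_{m,i}(B)$ be 0 if $m$ is close to the set $\{m':\rk(A_B\restr_{m'},B\restr_{m'})>i+1\}$, and 1 otherwise. Suppose that $\chi_{m,i}(B)=\psi_{m,i}(B)=1$. In any interval ending at $m$, the rank of $(A_B\restr_{m'},B\restr_{m'})$ equals $i+1$ for at most one eighth of the $m'$, and exceeds $i+1$ for at most one eighth. So $(A_B\restr_m,B\restr_m)$ is $i$-rooted.

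Since $(A_B,B)$ follows $\rk$, Lemma \ref{le:max} shows that $\psi_{m,i}(B)=0$ for at most $8\theta_{i+1}N=2^{-D_i}N/16$ values of $m$. As $\xi_{m,i}\leq2^{D_i}$, these contribute at most $Nh/16$ to \eqref{eq:hits} over all scales. Therefore
\begin{equation}\label{eq:integral}
\sum_{B\in Q}2^{-\ell}\sum_{m,i}\chi_{m,i}(B)\,\psi_{m,i}(B)\,\xi_{m,i}(B)\geq\big(\mu(Q)-1/k\big)\frac{Nh}{2}.
\end{equation}

{\em Step 4: these marks are paid for separately.} Say that $(\tau,i)$ is {\em counted} if, with $m=|\tau|$, the term for $(B,m,i)$ in \eqref{eq:integral} is nonzero for some $B\in Q$ extending $\tau$. Fix one such $B$, and let $\beta(\tau,i)=A_B\restr_{m+j}$, where $j=j_i(\tau)$. The terms belonging to $(\tau,i)$ add up to at most $2^j\cdot2^{-m-j}=2^{-|\tau|}$. So the sum of $2^{-|\tau|}$ over the counted pairs is at least the right side of \eqref{eq:integral}.

Suppose that $\beta(\tau,i)=\beta(\tau',i')=\beta$ and $|\tau|=|\tau'|=m$. Then $j_i(\tau)=j_{i'}(\tau')$, so $i=i'$. By Step 3, both $(\beta\restr_m,\tau)$ and $(\beta\restr_m,\tau')$ are $i$-rooted. Since $\tau$ is $i$-clear it does not $i$-collide, and so $\tau=\tau'$.

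The counted pairs with a given value $\beta$ therefore have distinct lengths $|\tau|$, and the sum of their $2^{-|\tau|}$ is at most twice the largest term. Since the pairs $(A_B,B)$ are paid,
\[
\m(\beta)\geq2^{-c-1}\frac{w_e}{Nh}\sum_{\beta(\tau,i)=\beta}2^{-|\tau|}.
\]
Each such $\beta$ extends $\sigma$ and has length in $(m_0,\ell]$. Summing over $\beta$ proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{se:proofs}
Weak and Schnorr randomness need only the plain requests of \S\ref{se:plain}, so we treat them first. We then prove Theorem \ref{th:rigid} and use it for computable randomness. Throughout, $X\leq_K Y$.

\subsection{Proof of Theorem \ref{th:main} for weak and Schnorr randomness}\label{se:weak}
{\bf Weak 2-randomness.}
Suppose that $Y$ lies in a null $\Pi^0_2$ class. Write this class as $\bigcap_k[P_{i(k)}]$, where $k\mapsto i(k)$ is computable and $\mu(P_{i(k)})\to0$. With the sets of Lemma \ref{le:plain}, define
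\[
O_{k,j,t}=\begin{cases}2^\omega&\textrm{if }\mu(P_{i(k)})>2^{-j},\\ V_{i(k),\,j,\,K_t(i(k),j)}&\textrm{otherwise.}\end{cases}
\]
The first condition is $\Sigma^0_1$, so these open sets are uniformly c.e. Since $K_t\geq K$, they all contain $X$. Given $j$, choose $k$ with $\mu(P_{i(k)})\leq2^{-j}$, and then $t$ with $K_t(i(k),j)=K(i(k),j)$. Then $\mu(O_{k,j,t})\leq C2^{-j}$. So $\bigcap_{k,j,t}O_{k,j,t}$ is a null $\Pi^0_2$ class containing $X$.

{\bf Weak $n$-randomness for $n\geq3$.}
Let $Z=\emptyset^{(n-2)}$. By results of Kurtz and Kautz (see \cite{DH}), every null $\Pi^0_n$ class is contained in a null $\Pi^0_2(Z)$ class. So if $Y$ is not weakly $n$-random, it lies in uniformly $Z$-c.e.\ open sets $U_k$ with $\mu(U_k)\to0$. Since $Z\geq_T\emptyset'$, the sets $W(U_k)$ are uniformly $Z$-c.e. By \eqref{eq:transfer}, their intersection is a null $\Pi^0_n$ class containing $X$.

{\bf Schnorr randomness.}
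Let $Z\geq_T\emptyset'$, and suppose that $Y$ fails a Schnorr test $(U_k)$ relative to $Z$. The measure of $W(U_k)$ is uniformly $Z$-computable, since by \eqref{eq:transfer} the part not yet enumerated is at most $C$ times the corresponding part of $U_k$. It is also $O(2^{-k})$, and $X\in\bigcap_kW(U_k)$. By (F3), $X$ is not Schnorr random relative to $Z$.

\subsection{Proof of Theorem \ref{th:rigid}}
We are given that $X$ is Schnorr 2-random, and must show that $K^Y(X\restr_n)\leq K^Y(n)+O(1)$. By \S\ref{se:weak}, $Y$ is Schnorr 2-random too, so the results of \S\ref{se:tool} apply.

For each run $e$ and each $\sigma$ of length $n_e$, we greedily enumerate a set $Q_{e,\sigma}\subseteq2^\ell$ of {\em codes} for $\sigma$. Search for a system of size 1 and a set $Q'\subseteq2^\ell\setminus Q_{e,\sigma}$ with $\mu(Q')\geq1/k$, such that each $B\in Q'$ has some $A\succeq\sigma$ for which $(A,B)$ is paid and follows the system. Whenever these are found, add $Q'$ to $Q_{e,\sigma}$ and search again. A string may be a code for several $\sigma$, and codes are never withdrawn.

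{\bf The codes have finite weight.}
There are at most $k$ additions to $Q_{e,\sigma}$. Lemma \ref{le:price} therefore applies to $Q_{e,\sigma}$, with the pointwise minimum of the systems that were found. We sum its conclusion over $\sigma$ and $e$. Different runs reserve different lengths, and $2^{n_e}/k=2^{-e}$, so
\[
\sum_e\sum_{|\sigma|=n_e}w_e\,\mu(Q_{e,\sigma})\leq2^{c+2}+\sum_e2^{-e}<\infty.
\]
For a stream $B$ let
\[
F^B(\sigma)=\sum\{w_e:n_e=|\sigma|,\ B\in[Q_{e,\sigma}]\}.
\]
The function $B\mapsto\sum_\sigma F^B(\sigma)$ is lower semicomputable with finite integral. By (F2) and (F4) it is finite at $Y$. By (F1) relative to $Y$,
\begin{equation}\label{eq:F}
F^Y(\sigma)=O\big(2^{-K^Y(\sigma)}\big).
\end{equation}

{\bf The prefixes of $Y$ are codes for those of $X$.}
Let $\rk_e$ be the systems of Lemma \ref{le:narrow}. Let $E_{e,\sigma}$ be the set of $B\in2^\ell\setminus Q_{e,\sigma}$ that have some $A\succeq\sigma$ for which $(A,B)$ is paid and follows $\rk_e$. Then $\mu(E_{e,\sigma})<1/k$, since otherwise the search would have made another addition. So the clopen sets $\bigcup_\sigma[E_{e,\sigma}]$ have measure at most $2^{-e}$. They are uniformly $\emptyset'$-computable, so by (F3) only finitely many contain $Y$.

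For almost all $e$ with $\rho_e\prec Y$, the pair $(X\restr_\ell,Y\restr_\ell)$ is paid and follows $\rk_e$. Hence for almost all such $e$ we have $Y\in[Q_{e,\sigma}]$, where $\sigma=X\restr_{n_e}$. Each $n$ has an $e$ with $\rho_e\prec Y$, $n_e=n$ and $w_e=2^{-K^Y(n)}$. So $F^Y(X\restr_n)\geq2^{-K^Y(n)}$ for almost all $n$. Together with \eqref{eq:F}, this proves the theorem.

\subsection{Proof of Theorem \ref{th:main} for computable randomness}\label{se:comp}
We use the following theorem of Nies \cite{Nies05}, relativized to $Y$; see also \cite{NiesBook}.
\begin{equation}\label{eq:nies}
\parbox{13cm}{If $X$ is $K$-trivial relative to $Y$, there are functions $g,b\leq_TY$ such that $X(n)=\lim_tg(n,t)$ and $g(n,\cdot)$ changes at most $b(n)$ times. Moreover, every stream that is \ml random relative to $Y$ is \ml random relative to $X\oplus Y$.}
\end{equation}

\begin{lem}\label{le:total}
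If $X$ is Schnorr 2-random and $X\leq_KY$, there is a total $\emptyset'$-computable map $G:2^\omega\to2^\omega$ with $G(Y)=X$.
\end{lem}
\begin{proof}
By Theorem \ref{th:rigid} we have $g$ and $b$ as in \eqref{eq:nies}. Let $(\Phi_i)$ be an effective list of the oracle programs without input. The halting probability of $\Phi_i$ is uniformly left-c.e. So $\emptyset'$ computes a time $u(i)$ such that the oracles on which $\Phi_i$ halts, but only after more than $u(i)$ steps, have measure at most $2^{-i}$. These open sets satisfy the hypothesis of (F3) for $Z=\emptyset'$, and $Y$ is Schnorr 2-random. After changing finitely many values of $u$, we may therefore assume that every $\Phi_i$ which halts on $Y$ does so within $u(i)$ steps.

To compute $G(B)(n)$, run the following programs with oracle $B$, stopping each at the time given by $u$. First run the program for $b(n)$. If it halts, then for each $j\leq b(n)$ run the program that waits for the $j$th change of $g(n,\cdot)$ and returns the new value; for $j=0$ it returns $g(n,0)$. Output the value returned for the largest $j$ whose program halts. If there is no such value, or it is not a bit, output 0. This procedure halts for every $B$, and for $B=Y$ it outputs $X(n)$.
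\end{proof}

Now let $Z\geq_T\emptyset'$, and let $X$ be computably random relative to $Z$. By (F4), $X$ is Schnorr random relative to $Z$, and in particular Schnorr 2-random. Take $G$ as in Lemma \ref{le:total}. By compactness, each $G^{-1}[\sigma]$ is a clopen set that $Z$ can compute from $\sigma$.

Suppose for a contradiction that a $Z$-computable martingale $M$ succeeds on $Y$. By the standard savings trick we may assume that $M(\rho')\geq M(\rho)-2$ whenever $\rho\preceq\rho'$. Let $\nu$ be the measure with $\nu([\rho])=2^{-|\rho|}M(\rho)$. Then $\sigma\mapsto2^{|\sigma|}\nu(G^{-1}[\sigma])$ is a $Z$-computable martingale, so it is bounded along $X$ by some $L>0$.

Let $C$ be the constant of \eqref{eq:transfer}. Choose $\rho\prec Y$ with $M(\rho)\geq2CL+2$, and put $B_\sigma=[\rho]\cap G^{-1}[\sigma]$. For $\sigma\prec X$ we have $Y\in B_\sigma$ and
\[
2CL\,\mu(B_\sigma)\leq\nu(B_\sigma)\leq L2^{-|\sigma|}.
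\]
By \eqref{eq:transfer},
\begin{equation}\label{eq:half}
X\in W(B_\sigma)\quad\textrm{and}\quad\mu(W(B_\sigma))\leq2^{-|\sigma|-1}\qquad\textrm{for every }\sigma\prec X.
\end{equation}
We define clopen sets $S_0=2^\omega,S_1,\dots$ computably in $Z$. Write $S_i$ as a finite disjoint union of cylinders $[\sigma]$. Let $S_{i+1}$ be the union of the sets $[\sigma]\cap W(B_\sigma)$ over those of these $\sigma$ that satisfy $\mu(W(B_\sigma))\leq2^{-|\sigma|-1}$. Then $\mu(S_i)\leq2^{-i}$, and by \eqref{eq:half} each $S_i$ contains $X$. This contradicts (F3).

So $Y$ is computably random relative to $Z$. Taking $Z=\emptyset^{(n-1)}$ completes the proof of Theorem \ref{th:main}.

\subsection{Proof of Corollary \ref{co:cones}}
Let $X$ be Schnorr 2-random and $X\leq_KY$. By Theorem \ref{th:rigid} and \eqref{eq:nies} we have $X\leq_TY'$, so each $Y$ has only countably many such $X$. Also by \eqref{eq:nies}, every stream that is random relative to $Y$ is random relative to $X$. The converse is \eqref{eq:vl}.

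\section{Concluding remarks and open problems}\label{se:end}
We have shown that $\leq_K$ respects all the higher randomness notions in the question of Miller and Nies. For Schnorr and computable randomness, the proofs work relative to any oracle that computes $\emptyset'$. The reason in the computable case is structural: a stream can only be $K$-above a Schnorr 2-random stream if it contains essentially all of its information. Two directions remain.

{\bf The strength of the rigidity theorem.}
Schnorr 2-randomness enters the proof of Theorem \ref{th:rigid} only in avoiding the small exceptional sets of each run. We do not know whether weak 2-randomness would suffice, or whether $K$-triviality can be replaced by computability.

\begin{question}
If $X$ is 2-random and $X\leq_KY$, is $X$ computable from $Y$?
\end{question}

{\bf Streams that are not random.}
Miller and Nies also asked whether every stream is $K$-below a \ml random one \cite[Question 9.8]{MN}. Barmpalias and Liu \cite{BL} recently gave a negative answer for the stronger reducibility $\leq_{rK}$, where each prefix of $Y$ must determine the corresponding prefix of $X$ up to a bounded list. Our method produces lists of this general kind from $\leq_K$ alone, but only outside sets of small measure, and a non-random stream may lie in all of those sets. So our results leave that question open.

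\begin{thebibliography}{99}
\bibitem{BLP} G.~Barmpalias and A.~Lewis-Pye. Compression of data streams down to their information content. {\em IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{BL} G.~Barmpalias and L.~Liu. Martin-L\"of randomness and rK-reducibility. arXiv:2610.39174, 2026.
\bibitem{DH} R.~Downey and D.~Hirschfeldt. {\em Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{DHL} R.~Downey, D.~Hirschfeldt and G.~LaForte. Randomness and reducibility. {\em J. Comput. System Sci.} 68, 2004.
\bibitem{Liu} L.~Liu. There is no maximal $K$-degree. arXiv:2609.11054, 2026.
\bibitem{Merkle} W.~Merkle. The complexity of stochastic sequences. {\em J. Comput. System Sci.} 74, 2008.
\bibitem{Miller} J.~S. Miller. The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets. {\em Notre Dame J. Form. Log.} 50, 2009.
\bibitem{MN} J.~S. Miller and A.~Nies. Randomness and computability: open questions. {\em Bull. Symbolic Logic} 12, 2006.
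\bibitem{MY08} J.~S. Miller and L.~Yu. On initial segment complexity and degrees of randomness. {\em Trans. Amer. Math. Soc.} 360, 2008.
\bibitem{MY11} J.~S. Miller and L.~Yu. Oscillation in the initial segment complexity of random reals. {\em Adv. Math.} 226, 2011.
\bibitem{Nies05} A.~Nies. Lowness properties and randomness. {\em Adv. Math.} 197, 2005.
\bibitem{NiesBook} A.~Nies. {\em Computability and Randomness}. Oxford University Press, 2009.
\bibitem{Schulman} L.~J. Schulman. Coding for interactive communication. {\em IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{Wang} Y.~Wang. Incompatibility and the existential theory of the $K$-degrees. arXiv:2611.38265, 2026.
\bibitem{Yu} L.~Yu. Characterizing strong randomness via Martin-L\"of randomness. {\em Ann. Pure Appl. Logic} 163, 2012.
\end{thebibliography}
\end{document}
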